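\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EG}{\underline{E}G}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\CI}{\langle\mathcal{CI}\rangle}
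\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Direct Splitting Method and\\ the Gamma Element}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a group with a Kasparov cycle of property $(\gamma)$, in the sense of Nishikawa's direct splitting method, has a $\gamma$-element in the classical sense. One of the two analytic conditions in property $(\gamma)$ is not needed for this. More generally, for every second countable, locally compact group $G$, we characterize the elements of $KK^G(\C,\C)$ that factor through a proper algebra by a single commutator condition, with no co-compactness assumption. The factorization always passes through one explicit ideal in the Higson--Kasparov algebra of the regular representation. After a suspension this ideal is the source of the Dirac morphism. Hence that source can always be chosen proper, which answers a question of Meyer and Nest.
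\end{abstract}

\section{Introduction}

Fix a second countable, locally compact, Hausdorff group $G$. Its universal proper space $\EG$ is not assumed to be co-compact. For a separable $G$-$C^*$-algebra $A$, let
\[
\mu_A^G\colon K_*^{\mathrm{top}}(G;A)\to K_*(A\rtimes_rG)
\]
be the assembly map of \cite{BCH94}. The Baum--Connes conjecture with coefficients predicts that it is bijective. Here are some landmarks.
\begin{itemize}
\item It is bijective for a-T-menable groups \cite{HK01} and for hyperbolic groups \cite{Laf12}.
\item It is split-injective for discrete groups that embed coarsely in a Hilbert space \cite{STY02}.
\item A recent preprint \cite{OA26} announces a torsion-free group for which $\mu^G_\C$ is not injective.
\end{itemize}

This paper compares three hypotheses on $G$ that give split-injectivity. The oldest is the existence of a \emph{$\gamma$-element} \cite{Kas88,Tu00,KS03}. This is an element of $R(G)=KK^G(\C,\C)$ that factors through a proper $G$-$C^*$-algebra and is sent to $1$ by the pull-back
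\[
p^*\colon KK^G(\C,\C)\to RKK^G(\EG;\C,\C).
\]

The second is due to Meyer and Nest \cite{MN06}. They construct an abstract Dirac morphism $\sD\in KK^G(\sP,\C)$ for every $G$, and call a left inverse of $\sD$ a \emph{dual Dirac morphism}. A $\gamma$-element gives a dual Dirac morphism. The converse holds whenever $\sP$ can be chosen proper, for instance for discrete groups with a finite-dimensional $\EG$ \cite{EM07}. Meyer and Nest ask whether such a choice is always possible \cite[Section 7]{MN06}; the question is also recorded in \cite{NPr19}.

The third is Nishikawa's \emph{direct splitting method} \cite{Nis19a}, which was applied to CAT(0)-cubical groups in \cite{BGHN19}. Suppose that $X=\EG$ is co-compact and that $(H,T)$ is a cycle for $R(G)$, with $C_0(X)$ represented non-degenerately and covariantly on $H$. The cycle has \emph{property $(\gamma)$} if
\begin{enumerate}
\item[(i)] its class restricts to $1$ on all compact subgroups,
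\item[(ii.i)] $g\mapsto[g(\phi),T]$ lies in $C_0(G,K(H))$ for all $\phi\in C_0(X)$,
\item[(ii.ii)] $\int_G g(c)Tg(c)\,dg-T$ is compact for some cut-off function $c$.
\end{enumerate}
The main theorem of \cite{Nis19a} deduces split-injectivity from such a cycle, together with a criterion for surjectivity. In \cite{Nis21}, co-compactness is removed by using \emph{localized cycles}, which are families of cycles that commute asymptotically with $C_0(X)$. A $\gamma$-element is known to give cycles of both kinds. In the other direction, these papers obtain a splitting of $K$-theory groups, but not a $\gamma$-element.

We prove that the three hypotheses are equivalent. The first step answers the question of Meyer and Nest.

\begin{theorem*}[See Theorem \ref{thm_dirac}]
For every $G$ there are a separable, nuclear, proper $G$-$C^*$-algebra $\sP$ and an element $\sD\in KK^G(\sP,\C)$ whose restriction to each compact subgroup is invertible.
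\end{theorem*}

Now let $X$ be any proper $G$-space. A cut-off function $c$ assigns to each $x\in X$ the unit vector $g\mapsto c(g^{-1}x)$ of $L^2(G,\R)$. Clifford multiplication by this vector defines an operator $\Gamma$ on $H\otimes\Cl$, where $\Cl$ is the Clifford $C^*$-algebra of $L^2(G,\R)$. We call $(H,T)$ {\bf Clifford proper} if
\[
[T\otimes1,\Gamma]\in K(H)\otimes\Cl .
\]

\begin{theorem*}[See Theorem \ref{thm_factor}]
An element of $R(G)$ factors through a proper algebra if and only if it factors through $\sD$, if and only if it is represented by a Clifford proper cycle. This is the case for every cycle that satisfies {\rm(ii.ii)} over a co-compact space, and for every localized cycle.
\end{theorem*}

Our main result strengthens \cite[Theorem 5.4]{Nis19a} and \cite[Theorem C]{Nis21}.

\begin{theorem*}[See Theorem \ref{thm_main}]
Let $x\in R(G)$ be represented by a cycle of one of these kinds, and suppose that its restrictions to compact subgroups are invertible. Then:
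\begin{enumerate}[\rm(i)]
\item $G$ has a $\gamma$-element, and $x$ generates the ideal $\gamma R(G)$,
\item for every $A$, the map $\mu^G_A$ is split-injective, the splitting comes from a morphism in $KK^G$, and the image of $\mu^G_A$ is the image of the action of $x$,
\item $\mu_A^G$ is bijective if and only if $x$ acts surjectively on $K_*(A\rtimes_rG)$.
\end{enumerate}
\end{theorem*}

\begin{corollary*}[See Corollary \ref{cor_equiv}]
A group has a $\gamma$-element if and only if it has a dual Dirac morphism, if and only if it has a Clifford proper cycle satisfying {\rm(i)}. For co-compact $\EG$, this happens if and only if it has a cycle with property $(\gamma)$.
\end{corollary*}

Two points about the earlier statements need care, and Section \ref{sec_examples} gives an example for each. First, condition (i) makes $p^*(x)$ invertible but does not make it equal to $1$. So $x$ need not be $\gamma$, and some assertions of \cite{Nis19a} require the normalization $p^*(x)=1$. Second, the preprint \cite{Nis19b} states a splitting theorem under (i) and (ii.i) alone, for arbitrary $X$. It asserts that (ii.i) implies (ii.ii) when $X$ is co-compact. This implication fails for $G=\Z$, and the morphism constructed there then fails to split the assembly map. We do not use that preprint, and we make no claim about cycles satisfying only (ii.i). We also do not know whether (ii.ii) suffices when $X$ is not co-compact.

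The deep analytic input is the Bott periodicity theorem of Higson and Kasparov \cite{HK01} (see also \cite{HKT98}), which we apply to a linear action. We describe their algebra by generators, as Gong, Wu and Yu do in \cite{GWY21}. Our proper ideal is suggested by the Kasparov--Skandalis model of $\EG$ by measures of mass greater than $\frac12$ \cite{KS03}. The passage from $E$-theory back to $KK$-theory adapts an idea of \cite{HK01} to square-integrable modules, whose role in $KK^G$ was pointed out by Meyer \cite{Mey00}.

\section{Clifford Proper Cycles}

Proper $G$-spaces are locally compact, Hausdorff and second countable. Arguments of $KK^G$ are separable, and trivially graded unless we say otherwise. Commutators and the tensor product $\otimes$ are ungraded. Kasparov products are written as compositions. A $G$-$C^*$-algebra $Q$ is \emph{proper} if, for some proper $G$-space $X$, there is a non-degenerate equivariant $*$-homomorphism from $C_0(X)$ to the center of $M(Q)$.

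A cycle $(H,T)$ for $R(G)$ consists of a separable graded $G$-Hilbert space and an odd, self-adjoint, $G$-continuous operator, with $1-T^2$ and all $g(T)-T$ compact. We write $\eps$ for the grading operator. We say that $H$ is \emph{over} $X$ if it carries a non-degenerate, even, covariant representation of $C_0(X)$.

A \emph{cut-off function} on a proper $G$-space $X$ is a continuous function $c\ge0$ whose support meets each $G$-compact set in a compact set, and which satisfies $\int_Gg(c)^2dg=1$. It defines a continuous equivariant map to the unit sphere of the left regular representation,
\[
X\to L^2(G,\R),\qquad x\mapsto\xi_x,\qquad \xi_x(g)=c(g^{-1}x).
\]
If $H$ is over $X$, it also defines an equivariant isometry
\begin{equation}\label{eq_W}
W\colon H\to H\otimes L^2(G),\qquad (W\zeta)(g)=g(c)\zeta .
\end{equation}

For a real Hilbert space $V$, let $\Cl(V)$ be the unital $C^*$-algebra generated by self-adjoint elements $\cl(v)$, linear in $v\in V$, with $\cl(v)^2=\|v\|^2$. Put $\Cl=\Cl(L^2(G,\R))$. The function $x\mapsto\cl(\xi_x)$ is a multiplier of $C_0(X)\otimes\Cl$. It therefore defines a $G$-invariant self-adjoint unitary
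\[
\Gamma\in M(K(H)\otimes\Cl).
\]
For discrete $G$, we have $\Gamma=\sum_gg(c)\otimes\cl(\delta_g)$. From now on we write $T$ for $T\otimes1$ when no confusion can arise.

\begin{definition}
A cycle $(H,T)$ is \emph{Clifford proper} if $H$ is over a proper $G$-space $X$ and $[T,\Gamma]\in K(H)\otimes\Cl$ for some cut-off function on $X$.
\end{definition}

\begin{proposition}\label{prop_cocompact}
Let $(H,T)$ be a cycle with $H$ over a co-compact proper $G$-space $X$. If {\rm(ii.ii)} holds, then $(H,T)$ is Clifford proper.
\end{proposition}

\begin{proof}
By hypothesis, $T'=W^*(T\otimes1)W=\int_Gg(c)Tg(c)\,dg$ is a compact perturbation of $T$.

If $k\in K(H)$, then $(k\otimes1)W$ is compact. Indeed, we may assume $k=k'\phi$ with $k'$ compact and $\phi\in C_c(X)$, and then $g\mapsto kg(c)$ lies in $C_c(G,K(H))$. Put $L=WT-(T\otimes1)W$. Modulo compact operators,
\[
L^*L=T^2-TT'-T'T+W^*(T^2\otimes1)W\equiv1-1-1+1=0 .
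\]
So $L$ is compact.

Let $\mathcal D$ be the $C^*$-algebra of those $\phi\in C_0(X)$ for which $g\mapsto[g(\phi),T]$ lies in $C_0(G,K(H))$. For $v\in L^2(G,\R)$, put $\phi_v(x)=\langle\xi_x,v\rangle$. Since $c$ has compact support, $\phi_v\in C_0(X)$. It acts on $H$ as $(1\otimes v^*)W$, and $g(\phi_v)=\phi_{gv}$. Hence
\[
[g(\phi_v),T]=(1\otimes(gv)^*)L .
\]
As $g\to\infty$, the operators $1\otimes(gv)^*$ tend strongly to $0$. Since $L$ is compact, $\phi_v\in\mathcal D$.

Let $(v_j)$ be an orthonormal basis of $L^2(G,\R)$. By Dini's theorem, $\sum_j\phi_{v_j}^2=1$ uniformly on compact sets. Applying a suitable continuous function to a partial sum, we obtain $\omega\in\mathcal D\cap C_c(X)$ with $\omega c=c$. The series
\[
\omega\Gamma=\sum_j\omega\phi_{v_j}\otimes\cl(v_j)
\]
converges in norm. It follows that the function $R(g)=[T,g(\omega\Gamma)]=[T,g(\omega)\Gamma]$ lies in $C_0(G,K(H)\otimes\Cl)$. Since $\Gamma$ commutes with $C_0(X)$,
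\[
[T',\Gamma]=\int_Gg(c)[T,\Gamma]g(c)\,dg=\int_Gg(c)R(g)g(c)\,dg .
\]
The last expression is the compression of $R$ by the isometry $W\otimes1$, so it is contractive in $R$. It lies in $K(H)\otimes\Cl$ when $R$ has compact support, and hence in general. Finally, $[T-T',\Gamma]\in K(H)\otimes\Cl$ because $T-T'$ is compact.
\end{proof}

The next result is the analogue of \cite[Theorem 2.10]{Nis19a}, and we use the same method.

\begin{proposition}\label{prop_necessary}
If $x\in R(G)$ factors through a proper algebra, possibly graded, then $x$ is represented by a Clifford proper cycle.
\end{proposition}

\begin{proof}
Write $x=y\circ[\cE,b]$, with $[\cE,b]\in KK^G(\C,Q)$, $y\in KK^G(Q,\C)$ and $Q$ proper over $X$. Replace $Q$ by $K(\cE)$, and $y$ by its product with the bimodule $\cE$. We may then assume that $\cE=Q$, that $b\in M(Q)$, and that $y=[H,F]$ with $Q$ acting non-degenerately on $H$. In particular $H$ is over $X$. Fix a cut-off function. Since $C_0(X)$ is central in $M(Q)$, the operator $\Gamma$ commutes with $M(Q)$.

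Recall how the technical theorem produces the product (\cite{Hig87}, \cite[Theorem 1.4]{Kas88}; in the present form, \cite[Theorems 2.8 and 2.10]{Nis19a}). One chooses a suitable increasing approximate unit $(a_n)$ of $Q$ and puts $d_n=(a_n-a_{n-1})^{1/2}$. One then chooses positive contractions $u_n\in K(H)$. All these elements have degree $0$. The product is represented by $(H,T)$, where
\[
M_2=\sum_nd_n(1-u_n)d_n,\qquad M_1=1-M_2,\qquad
T=M_1^{\frac14}bM_1^{\frac14}+M_2^{\frac14}FM_2^{\frac14}.
\]
Each $u_n$ must satisfy finitely many estimates, and it is found among the convex combinations of a tail of an approximate unit $(u_\lambda)$ of $K(H)$. We add two more estimates:
\[
\|[u_n,\Gamma]\|\le2^{-n},\qquad\|(1-u_n)d_n[F,\Gamma]\|\le2^{-n}.
\]

Both can be met. The algebra $\Cl$ is unital, so $(u_\lambda\otimes1)$ is an approximate unit of $K(H)\otimes\Cl$. Thus $[u_\lambda,\Gamma]$ tends weakly to $0$ in $K(H)\otimes\Cl$, and the same convexity argument gives the first estimate. For the second, $d_n\Gamma$ lies in $Q^{\mathrm{even}}\otimes\Cl$, so that
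\[
d_n[F,\Gamma]=[F,d_n\Gamma]-[F,d_n]\Gamma\in K(H)\otimes\Cl .
\]

Now $[M_2,\Gamma]=-\sum d_n[u_n,\Gamma]d_n$ and $M_2[F,\Gamma]$ are sums of norm-convergent series in $K(H)\otimes\Cl$. Modulo this ideal, $\Gamma$ commutes with $M_1$, $M_2$ and $b$, and $M_2^{1/4}[F,\Gamma]$ vanishes. Hence $[T,\Gamma]\in K(H)\otimes\Cl$.
\end{proof}

\section{A Proper Dirac Algebra}

A morphism in $KK^G$ is a \emph{weak equivalence} if its restriction to each compact subgroup is invertible. Let $\CI$ be the localizing subcategory generated by the algebras induced from compact subgroups. A \emph{Dirac morphism} is a weak equivalence from an object of $\CI$ to $\C$. It is unique up to isomorphism. We use the following facts.

\begin{theorem}[Meyer--Nest {\cite[Sections 4, 5 and 7]{MN06}}]\label{thm_MN}\
\begin{enumerate}[\rm(a)]
\item Proper algebras belong to $\CI$. For $A\in\CI$, the functor $KK^G(A,\cdot)$ takes weak equivalences to isomorphisms. In particular, a weak equivalence between objects of $\CI$ is invertible.
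\item The functor $p^*\colon KK^G\to RKK^G(\EG)$ inverts weak equivalences, and it is bijective on $KK^G(A,B)$ for $A\in\CI$.
\item If $\sD\in KK^G(\sP,\C)$ is a Dirac morphism, then $\mu^G_A$ is naturally isomorphic to the map $K_*((\sP\otimes A)\rtimes_rG)\to K_*(A\rtimes_rG)$ induced by $\sD\otimes1_A$.
\end{enumerate}
\end{theorem}

Let $S=C_0(\R)$ and
\[
\cV=L^2([0,\infty),\R)\otimes L^2(G,\R),
\]
with $G$ acting on the second factor. A fixed unit vector in the first factor embeds $L^2(G,\R)$ in $\cV$. For $\xi\in\cV$ and $f\in S$, define a bounded function on $[0,\infty)\times\cV$ with values in $\Cl(\R\oplus\cV)$ by
\[
\beta_\xi(f)(t,v)=f(\cl(t,v-\xi)).
\]
Let $\cA$ be the $C^*$-algebra generated by these functions. For $f(y)=(y\pm i)^{-1}$, the resolvent identity gives $\|\beta_\xi(f)-\beta_{\xi'}(f)\|\le\|\xi-\xi'\|$. So $\beta_\xi(f)$ is continuous in $\xi$ for every $f$, and $\cA$ is separable.

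Let $V\subset\cV$ be a finite-dimensional affine subspace, with direction $V_0$ and orthogonal projection $\pi\colon\cV\to V$. Let $\cA(V)$ be generated by the $\beta_\xi(f)$ with $\xi\in V$.

\begin{lemma}\label{lem_model}
Give $S$ its grading by parity. The formula
\[
f\hat\otimes a\ \longmapsto\ \big((t,v)\mapsto f(\cl(t,v-\pi v))\,a(\pi v)\big)
\]
defines an isomorphism from $S\hat\otimes C_0(V,\Cl(V_0))$ onto $\cA(V)$.
\end{lemma}

\begin{proof}
The two factors commute in the graded sense, so the formula defines a $*$-homomorphism. Its image contains $\beta_\xi(f)$ for $\xi\in V$. Restriction to $[0,\infty)\times V$ identifies the source with the algebra of $C_0$-functions to $\Cl(\R\oplus V_0)$ whose values at $t=0$ lie in $\Cl(V_0)$. This proves injectivity.

For even $f$, the restrictions of the $\beta_\xi(f)$ are scalar functions. They separate points and have no common zero, so they generate $C_0([0,\infty)\times V)$. At each point, the elements $\cl(t,v-\xi)$ with $\xi\in V$ generate the whole fiber. A partition of unity now shows that the $\beta_\xi(f)$ generate the whole image.
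\end{proof}

The lemma has three consequences. First, $\cA$ is the inductive limit of the algebras $S\hat\otimes C_0(V,\Cl(V_0))$, and so it is nuclear. Second, the constant functions give a unital $*$-homomorphism $\Cl(\cV)\to M(\cA)$. Third, each affine isometric embedding $j\colon\cV\to\cV$ induces an endomorphism of $\cA$ that takes $\beta_\xi(f)$ to $\beta_{j\xi}(f)$. In particular $G$ acts continuously on $\cA$.

Thus $\cA$ is the Higson--Kasparov algebra, and $\beta=\beta_0\colon S\to\cA$ is the Bott homomorphism. (The conventions of \cite{HK01} double the Hilbert space. This is harmless, since $\cV\cong\cV\oplus\cV$.) From now on we forget the gradings of $S$ and $\cA$. Let $E_G$ be the equivariant $E$-theory of \cite{GHT00}.

\begin{theorem}[Higson--Kasparov \cite{HK01}]\label{thm_HK}
There is $\alpha\in E_G(\cA,S)$ with $\alpha\circ\beta=1_S$.
\end{theorem}

This is the $E$-theoretic part of the Higson--Kasparov theorem. It holds for every continuous isometric action on a separable Hilbert space, proper or not. A detailed account is in \cite[Chapter 7]{Nis16}. We do not assume that $\alpha$ lifts to $KK^G$.

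\begin{lemma}\label{lem_beta}
The homomorphism $\beta$ is a weak equivalence.
\end{lemma}

\begin{proof}
Let $K\subset G$ be a compact subgroup. Choose an increasing sequence of finite-dimensional $K$-invariant linear subspaces $V_n=V_n'\oplus V_n'$ with dense union in $\cV$. Then $\Cl(V_n)=\mathrm{End}(\Lambda)$ for the graded $K$-module $\Lambda=\Lambda^*(V'_n\otimes\C)$.

The map $f\hat\otimes a\mapsto f(t\eps_\Lambda)a(v)$ identifies $\cA(V_n)$ with $C_0(\R\times V_n)\otimes\mathrm{End}(\Lambda)$, and it identifies $\beta(f)$ with $f(t\eps_\Lambda+\cl(v))$. So $\beta$ takes the Bott generator of $S$ to the Thom class of $\R\times V_n$. By equivariant Bott periodicity \cite{Kas80}, $\beta\colon S\to\cA(V_n)$ is a $KK^K$-equivalence. Hence so are the inclusions $\cA(V_n)\to\cA(V_{n+1})$.

By nuclearity there are completely positive contractions $\cA\to\cA(V_n)$ that converge pointwise to the identity. Averaging makes them $K$-equivariant. Therefore $\cA$ is the homotopy colimit of the $\cA(V_n)$ in $KK^K$ \cite[Section 2.4]{MN06}, and the lemma follows.
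\end{proof}

The action on $\cA$ is not proper unless $G$ is compact, because it fixes the origin of $\cV$. We pass to an ideal supported away from the origin.

\begin{definition}
Let $P\subset\cA$ be the closed ideal generated by the elements $\beta_\xi(f)$, where $\xi\ne0$ and $f$ has compact support in $(-\frac12\|\xi\|,\frac12\|\xi\|)$. Let $\iota\colon P\to\cA$ be the inclusion.
\end{definition}

\begin{proposition}\label{prop_P}
The algebra $P$ is proper, and $\iota$ is a weak equivalence.
\end{proposition}

\begin{proof}
The generators with $f$ even are scalar-valued. They generate a separable central $G$-subalgebra $C_0(U)$. It acts non-degenerately on $P$, because each generator is fixed by multiplication with an even one.

Let $z=\beta_\xi(f)$ and $z'=\beta_{\xi'}(f')$ be even generators. They are supported in the balls of radii $\frac12\|\xi\|$ and $\frac12\|\xi'\|$ about $(0,\xi)$ and $(0,\xi')$. Matrix coefficients of the regular representation vanish at infinity, so
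\[
\lim_{g\to\infty}\|\xi-g\xi'\|^2=\|\xi\|^2+\|\xi'\|^2>\tfrac14(\|\xi\|+\|\xi'\|)^2 .
\]
Thus $z\,g(z')=0$ for $g$ outside a compact set. The open sets $\{z\ne0\}$ cover $U$, so $G$ acts properly on $U$.

Now let $K$ be a compact subgroup. We show that $\cA/P$ is $K$-equivariantly contractible. Let $J_s$ be the isometry of $\cV$ that translates the variable in $[0,\infty)$ by $s$. Choose a $K$-invariant unit vector $e'\in L^2(G,\R)$ and put $e=1_{[0,1]}\otimes e'$. Then $e$ is orthogonal to $J_1\cV$. Define $K$-equivariant affine isometric embeddings
\[
j_s(\xi)=J_s\xi\quad(0\le s\le1),\qquad j_s(\xi)=J_1\xi+(s-1)e\quad(s\ge1).
\]
They induce a pointwise continuous path of endomorphisms $\psi_s$ of $\cA$, with $\psi_0=\mathrm{id}$. Since $\|j_s\xi\|\ge\|\xi\|$, each $\psi_s$ maps generators of $P$ to generators of $P$, and so it descends to $\cA/P$. Moreover $\|j_s\xi\|\to\infty$ as $s\to\infty$. So for every $\xi$ and every compactly supported $f$, we have $\psi_s(\beta_\xi(f))\in P$ for large $s$. Hence the induced endomorphisms of $\cA/P$ tend pointwise to $0$, and they give a contraction.

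The quotient $\cA/P$ is nuclear. By the Choi--Effros theorem and averaging, $\cA\to\cA/P$ has a $K$-equivariant completely positive contractive section. The exact sequences in $KK^K$ now show that $\iota$ is a $KK^K$-equivalence.
\end{proof}

By Theorem \ref{thm_MN}(a), Lemma \ref{lem_beta} and Proposition \ref{prop_P}, there is a unique $D\in KK^G(P,S)$ with
\begin{equation}\label{eq_D}
\beta\circ D=\iota ,
\end{equation}
and $D$ is a weak equivalence. Put $\sP=S\otimes P$. Let $\sD\in KK^G(\sP,\C)$ be $1_S\otimes D$ followed by the Bott equivalence $S\otimes S\to\C$.

\begin{theorem}\label{thm_dirac}
The algebra $\sP$ is separable, nuclear and proper, and $\sD$ is a Dirac morphism. The objects of $\CI$ are exactly the algebras that are $KK^G$-equivalent to proper algebras.
\end{theorem}

\begin{proof}
The first sentence has just been proved. For $A\in\CI$, the weak equivalence $\sD\otimes1_A$ is invertible by Theorem \ref{thm_MN}(a), and its source $\sP\otimes A$ is proper. The converse is part of Theorem \ref{thm_MN}(a).
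\end{proof}

\section{Square-Integrable Cycles}

We shall need to cancel $\beta$ from an identity between Kasparov cycles, although its left inverse lives in $E_G$. This section shows that $E_G$ acts on a suitable refinement of $KK^G(\C,\cdot)$.

Let $L_G=\ell^2\otimes L^2(G)$ and $K_G=K(L_G)$. A \emph{cycle of degree $j\in\{0,1\}$ over $B$} is a countably generated $G$-Hilbert $B$-module $\cE$ together with a $G$-continuous operator $F$, such that $F-F^*$, $F^2-1$ and all $g(F)-F$ are compact. For $j=0$ we also require a grading $\eps$ for which $F$ is odd.

\begin{definition}
A cycle is \emph{square-integrable} if $\cE$, with its grading ignored, is isomorphic to a closed $G$-invariant submodule of $L_G\otimes B$. Let $Z_j(B)$ be the set of square-integrable cycles of degree $j$, modulo the equivalence relation generated by square-integrable cycles over $C([0,1],B)$.
\end{definition}

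The submodule need not be complemented. So $Z_j$ is a functor for all equivariant $*$-homomorphisms. If $H$ is over a proper $G$-space, then $H$ embeds in $L_G$ by \eqref{eq_W} and Fell absorption. In that case, every cycle on a closed submodule of $H\otimes B$ is square-integrable.

Fix a continuous non-decreasing function $\chi$ on $\R$ with $\chi(y)=\pm1$ for $\pm y\ge\frac14$, and put $\rho=(1-\chi^2)^{1/2}$. The product of a cycle with the Bott generator of $KK_1(\C,S)$ is given, up to a universal sign, by the usual operators on $S\otimes\cE$:
\begin{equation}\label{eq_susp}
\chi\eps+\rho F\quad(j=0),\qquad\qquad\chi+i\rho F\quad(j=1).
\end{equation}
The second operator is unitary modulo compact operators. We regard it as a cycle of degree $0$ on two copies of the module. These formulas define natural maps $\sigma\colon Z_j(B)\to Z_{1-j}(S\otimes B)$.

Recall that there is a functor $KK^G\to E_G$ that is compatible with $*$-homomorphisms, by the universal property of $KK^G$ \cite[Theorem 6.6]{Mey00}.

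\begin{proposition}\label{prop_Phi}
For $j=0,1$ there are a functor $\Phi_j$ from $E_G$ to sets and maps
\[
Z_j(B)\xrightarrow{\ \lambda\ }\Phi_j(B)\xrightarrow{\ \kappa\ }KK^G_j(\C,B)
\]
such that $\kappa\circ\lambda$ sends a cycle to its class. The map $\lambda$ is natural for equivariant $*$-homomorphisms, and $\kappa$ is natural for all morphisms of $KK^G$.
\end{proposition}

\begin{proof}
Write $[[A,A']]$ for the homotopy classes of equivariant asymptotic morphisms. Put $B_j=S^{\otimes(j+1)}\otimes B$ and
\[
\Phi_j(B)=[[C_0(0,1),B_j\otimes K_G]].
\]
By definition \cite{GHT00}, $E_G(B,B')=[[S\otimes B\otimes K_G,S\otimes B'\otimes K_G]]$. Composition, preceded by one suspension if $j=1$, makes $\Phi_j$ a functor on $E_G$.

\emph{The map $\lambda$.} Applying $\sigma$ exactly $j+1$ times, we obtain a square-integrable cycle $(\cE,F)$ of degree $1$ over $B_j$. We may take $F$ self-adjoint. Put $q=(1+F)/2$. Choose a continuous approximate unit $(e_t)_{t\ge1}$ of positive contractions in $K(\cE)$ that is quasi-central for $F$, and asymptotically invariant uniformly on compact subsets of $G$ \cite[Lemma 1.4]{Kas88}. The Connes--Higson formula
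\[
f\mapsto f(e_t)q\in K(\cE)\subset B_j\otimes K_G,\qquad f\in C_0(0,1),
\]
defines an equivariant asymptotic morphism. Let $\lambda$ be its class.

The possible choices of $(e_t)$ form a convex set. Two embeddings $v_0,v_1$ of $\cE$ are joined, in $(L_G\oplus L_G)\otimes B_j$, by the embeddings $(\cos\vartheta\,v_0,\sin\vartheta\,v_1)$. The two inclusions of $L_G$ in $L_G\oplus L_G\cong L_G$ are strongly homotopic to the identity through equivariant isometries. So $\lambda$ is independent of the choices. A $*$-homomorphism carries a choice of $(e_t)$ and of an embedding to such a choice for the push-forward cycle. So $\lambda$ is natural. Applied to the two evaluation maps on $C([0,1],B)$, this also proves homotopy invariance.

\emph{The map $\kappa$.} Let $(\varphi_t)$ be an equivariant asymptotic morphism from $C_0(0,1)$ to $B_j\otimes K_G$. Let $a_t=\varphi_t(f_0)$, where $f_0(y)=e^{2\pi iy}-1$, and put $a_t=ta_1$ for $0\le t\le1$. Then $1+a$ is a $G$-continuous multiplier of
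\[
J=C_0((0,\infty),B_j\otimes K_G).
\]
It is unitary and $G$-invariant modulo $J$, so it defines a class in $KK^G(\C,J)$. This class depends only on the homotopy class of $\varphi$, and it is natural for $*$-homomorphisms. Stability and Bott periodicity identify $KK^G(\C,J)$ with $KK^G_j(\C,B)$. This defines $\kappa$, up to a universal sign that we fix below.

\emph{The composition.} Extend $e_t$ to $[0,1]$ by $e_t=te_1$. After the Morita equivalence, $\kappa\lambda(\cE,F)$ is represented on the module $C_0((0,\infty),\cE)$ by the operator $1+(e^{2\pi ie}-1)q$. Let $\tau(t)=t/(1+t)$ and $e^{(r)}=(1-r)e+r\tau$ for $0\le r\le1$. Uniformly in $r$, the following elements lie in $C_0((0,\infty),K(\cE))$:
\[
[e^{(r)},q],\qquad g(e^{(r)})-e^{(r)},\qquad f(e^{(r)})k\quad(f\in C_0(0,1),\ k\in K(\cE)).
\]
Hence $1+(e^{2\pi ie^{(r)}}-1)q$ is a homotopy of cycles. It ends at
\[
1+(e^{2\pi i\tau}-1)q=e^{\pi i\tau}(\cos\pi\tau+i\sin\pi\tau\;F).
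\]
The invariant unitary factor $e^{\pi i\tau}$ does not change the class. The remaining factor is the suspension \eqref{eq_susp} of $(\cE,F)$, up to reparametrization and the choice of $\chi$. So, for the right choice of sign, $\kappa\lambda$ sends each cycle to its class.

Finally, every morphism of $KK^G$ is a composition of classes of equivariant $*$-homomorphisms and of inverses of such classes \cite[Theorem 6.5]{Mey00}. Naturality of $\kappa$ for $*$-homomorphisms therefore implies naturality for $KK^G$.
\end{proof}

\section{The Dual Dirac Cycle}

Let $(H,T)$ be a Clifford proper cycle over $X$. We construct a cycle over $P$ by moving the center of the Bott homomorphism from $0$ to $\xi_x$.

Write $\cA[0,1]=C([0,1],\cA)$, and let $I$ be the ideal of functions whose value at $1$ lies in $P$. For $f\in S$, the function
\[
(x,s)\mapsto\beta_{s\xi_x}(f)
\]
belongs to $C_b(X,\cA[0,1])$. Through the representation of $C_0(X)$ on $H$, it defines a multiplier $\theta(f)$ of $K(H)\otimes\cA[0,1]$. The $*$-homomorphism $\theta$ is non-degenerate, so it extends to $C_b(\R)$. Its values are $G$-invariant and commute with $\eps$.

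Every compact operator on $H$ is a limit of operators $\phi k\phi$ with $\phi\in C_c(X)$ and $k$ compact. Therefore $\theta(f)K(H)\subset K(H)\otimes\cA[0,1]$ for $f\in S$. Since $\|\xi_x\|=1$, the definition of $P$ gives more for functions of small support:
\begin{equation}\label{eq_small}
\theta(f)\,K(H)\subset K(H)\otimes I\qquad\text{for }f\in C_0(-\tfrac12,\tfrac12).
\end{equation}
It follows that such a $\theta(f)$ also multiplies $K(H)\otimes\cA[0,1]$ into $K(H)\otimes I$.

\begin{lemma}\label{lem_cycle}
The operator $F=\theta(\chi)\eps+\theta(\rho)T$ on $H\otimes I$ is a square-integrable cycle of degree $1$ over $\cA[0,1]$.
\end{lemma}

\begin{proof}
Let $r(y)=(y+i)^{-1}$. At the parameter $s$ and the point $(t,v)$, the multiplier $\theta(r)$ equals $(1\otimes\cl(t,v)-s\Gamma+i)^{-1}$. The operator $T$ commutes with $1\otimes\cl(t,v)$, so the resolvent identity gives
\[
[T,\theta(r)]=s\,\theta(r)\,[T,\Gamma]\,\theta(r).
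\]
By hypothesis $[T,\Gamma]\in K(H)\otimes\Cl$, and $\Cl$ acts on $\cA$ by multipliers. So the right-hand side lies in $K(H)\otimes\cA[0,1]$. Since $r$ generates $S$, the same holds for $[T,\theta(f)]$ for every $f\in S$.

If $f\in C_0(-\frac12,\frac12)$, write $f$ as a product of two such functions. The Leibniz rule and \eqref{eq_small} give $[T,\theta(f)]\in K(H)\otimes I$. This applies to $f=\rho$ and to $f=\chi\rho$. Omitting $\theta$ from the notation, we have
\begin{align*}
F-F^*&=[\rho,T],\\
g(F)-F&=\rho\,(g(T)-T),\\
F^2-1&=\eps\big([\chi\rho,T]-[\rho,T]\chi\big)+\rho[T,\rho]T+\rho^2(T^2-1).
\end{align*}
All three lie in $K(H)\otimes I$, which is the algebra of compact operators on $H\otimes I$. The cycle is square-integrable because $H$ is over $X$.
\end{proof}

At $s=1$, the operator $F$ defines a square-integrable cycle of degree $1$ on the $P$-module $H\otimes P$. We call it the \emph{dual Dirac cycle} of $(H,T)$ and denote it by $\eta_T$.

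\begin{theorem}\label{thm_clifford}
If $x\in R(G)$ is represented by a Clifford proper cycle $(H,T)$, then $x=\sD\circ\eta$, where $\eta\in KK^G(\C,\sP)$ is, up to sign, the suspension of $[\eta_T]$.
\end{theorem}

\begin{proof}
At $s=0$ we have $\theta(f)=1\otimes\beta(f)$. So the cycle of Lemma \ref{lem_cycle} is a homotopy that proves
\[
\beta_*\sigma(H,T)=\iota_*\eta_T\quad\text{in }Z_1(\cA).
\]
Apply $\lambda$. By \eqref{eq_D},
\[
\beta_*\lambda(\sigma(H,T))=\iota_*\lambda(\eta_T)=\beta_*D_*\lambda(\eta_T)\quad\text{in }\Phi_1(\cA).
\]
Since $\Phi_1$ is a functor on $E_G$, Theorem \ref{thm_HK} shows that $\beta_*$ is injective. Thus $\lambda(\sigma(H,T))=D_*\lambda(\eta_T)$. Applying $\kappa$, we get
\[
[\sigma(H,T)]=D\circ[\eta_T]\quad\text{in }KK_1^G(\C,S).
\]
One more suspension and Bott periodicity give the result.
\end{proof}

Proposition \ref{prop_Phi} also handles the localized cycles of \cite{Nis21}. Let $H$ be over $X$. Consider the bounded, norm-continuous, $G$-continuous functions $k\colon[1,\infty)\to K(H)$ that are supported in a compact subset of $X$ independent of $t$, and that satisfy $\|[k_t,\phi]\|\to0$ for all $\phi\in C_0(X)$. Let $RL(H)$ be the norm closure of this algebra. A \emph{localized cycle} is an odd, self-adjoint, $G$-continuous multiplier $T=(T_t)$ of $RL(H)$ such that $1-T^2$ and all $g(T)-T$ lie in $RL(H)$. It represents the class $[H,T_1]\in R(G)$.

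\begin{proposition}\label{prop_localized}
If $x\in R(G)$ is represented by a localized cycle, then $x$ factors through $\sD$.
\end{proposition}

\begin{proof}
Let $J=C_0([1,\infty),K(H))$. Consider the separable $G$-algebra generated by $J$, $T$, $\eps$ and $C_0(X)$. Let $B$ be its ideal generated by $J$, $1-T^2$ and the elements $g(T)-T$. Then $J\subset B\subset RL(H)$. So $C_0(X)$ acts non-degenerately on $B$, and centrally on $B/J$. Hence $B/J$ is proper.

The module $B$, graded by left multiplication by $\eps$, together with the operator $T$, is a cycle $z$ of degree $0$ over $B$. It is square-integrable, since the formula \eqref{eq_W} embeds $B$ in $L^2(G)\otimes B$. Let $y\in KK^G(B,\C)$ be evaluation at $t=1$ followed by the Morita equivalence between $K(H)$ and $\C$. Then $x=y\circ[z]$.

The ideal $J$ is equivariantly contractible, $\sP$ is nuclear, and $E_G$ is half-exact. So the quotient maps $B\to B/J$ and $\sP\otimes B\to\sP\otimes(B/J)$ are invertible in $E_G$. By Theorem \ref{thm_MN}(a), $\sD\otimes1_{B/J}$ is invertible. It follows that $\sD\otimes1_B$ is invertible in $E_G$. Hence $\lambda(z)=(\sD\otimes1_B)_*w$ for some $w\in\Phi_0(\sP\otimes B)$, and
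\[
x=y\circ(\sD\otimes1_B)\circ\kappa(w)=\sD\circ(1_\sP\otimes y)\circ\kappa(w).\qedhere
\]
\end{proof}

\section{The Main Results}

\begin{theorem}\label{thm_factor}
For $x\in R(G)$, the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $x$ factors through a proper $G$-$C^*$-algebra,
\item $x=\sD\circ\eta$ for some $\eta\in KK^G(\C,\sP)$,
\item $x$ is represented by a Clifford proper cycle.
\end{enumerate}
They hold if $x$ is represented by a cycle that satisfies {\rm(ii.ii)} over a co-compact proper $G$-space, or by a localized cycle over any proper $G$-space.
\end{theorem}

\begin{proof}
Proposition \ref{prop_necessary} shows that (a) implies (c). Theorem \ref{thm_clifford} shows that (c) implies (b). Theorem \ref{thm_dirac} shows that (b) implies (a). The last sentence follows from Propositions \ref{prop_cocompact} and \ref{prop_localized}.
\end{proof}

For $x\in R(G)$, let $x_*$ be the endomorphism of $K_*(A\rtimes_rG)$ induced by the descent of $x\otimes1_A$.

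\begin{theorem}\label{thm_main}
Let $G$ be a second countable, locally compact group. Suppose that $x\in R(G)$ satisfies the conditions of Theorem \ref{thm_factor}, and that its restriction to each compact subgroup $K$ is invertible in $R(K)$. Then:
\begin{enumerate}[\rm(i)]
\item There is $\delta\in KK^G(\C,\sP)$ with $\delta\circ\sD=1_\sP$, and $\gamma=\sD\circ\delta$ is a $\gamma$-element. We have $xR(G)=\gamma R(G)$. Moreover, $x=\gamma$ if and only if $x^2=x$, if and only if $p^*(x)=1$.
\item For every separable $G$-$C^*$-algebra $A$, the descent of $\delta\otimes1_A$ induces a left inverse of $\mu^G_A$, and the image of $\mu^G_A$ equals the image of $x_*$.
\item The map $\mu^G_A$ is bijective if and only if $x_*$ is surjective. When $p^*(x)=1$, this holds if and only if $x_*$ is the identity.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $x=\sD\circ\eta$. Since $x$ and $\sD$ are weak equivalences, so is $\eta$. Thus $u=\eta\circ\sD\in KK^G(\sP,\sP)$ is a weak equivalence, and it is invertible by Theorem \ref{thm_MN}(a). Put $\delta=u^{-1}\circ\eta$. Then $\delta\circ\sD=1_\sP$, so $\gamma=\sD\circ\delta$ is an idempotent. It factors through the proper algebra $\sP$. Since $p^*(\sD)$ is invertible, its inverse is $p^*(\delta)$, and therefore $p^*(\gamma)=1$. So $\gamma$ is a $\gamma$-element.

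We have $x=\sD\circ u\circ\delta$. With $x'=\sD\circ u^{-1}\circ\delta$, it follows that
\[
\gamma x=x,\qquad xx'=\gamma .
\]
Hence $xR(G)=\gamma R(G)$. If $x^2=x$, multiplication by $x'$ gives $x=\gamma$. If $p^*(x)=1$, then $p^*(u)=1$. So $u=1$ by Theorem \ref{thm_MN}(b), and again $x=\gamma$. This proves (i).

By Theorem \ref{thm_MN}(c), $\mu^G_A$ is the map induced by $\sD\otimes1_A$. So $\delta\otimes1_A$ induces a left inverse, and the image of $\mu_A^G$ is that of $\gamma_*$. The two displayed identities show that $\gamma_*$ and $x_*$ have the same image. This proves (ii). Part (iii) follows, because a surjective idempotent is the identity.
\end{proof}

\begin{corollary}\label{cor_equiv}
The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $G$ has a $\gamma$-element,
\item $G$ has a dual Dirac morphism in the sense of Meyer and Nest,
\item some Clifford proper cycle restricts to $1$ on all compact subgroups,
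\item some localized cycle restricts to $1$ on all compact subgroups.
\end{enumerate}
If $\EG$ has a co-compact model, they are also equivalent to:
\begin{enumerate}
\item[\rm(e)] $G$ has a cycle with property $(\gamma)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each of (c), (d) and (e) implies (b), by Theorems \ref{thm_factor} and \ref{thm_main}. By Theorem \ref{thm_dirac} and the uniqueness of the Dirac morphism, (b) gives a left inverse $\delta$ of our $\sD$. Then $\sD\circ\delta$ is a $\gamma$-element, as above. Finally, a $\gamma$-element restricts to $1$ on compact subgroups, since they have fixed points in $\EG$. So (a) implies (c) by Proposition \ref{prop_necessary}, (d) by \cite[Theorem D]{Nis21}, and (e) by \cite[Theorem 2.10]{Nis19a}.
\end{proof}

\begin{corollary}
Suppose that a unit of $R(G)$ is represented by a Clifford proper cycle, by a localized cycle, or by a cycle satisfying {\rm(ii.ii)} over a co-compact space. Then $\gamma=1$, and $\C$ is $KK^G$-equivalent to the nuclear proper algebra $\sP$. In particular, $G$ satisfies the Baum--Connes conjecture with coefficients.
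\end{corollary}

\begin{proof}
By Theorem \ref{thm_main}, $\gamma R(G)=R(G)$. So the idempotent $\gamma$ equals $1$, and $\delta$ is a two-sided inverse of $\sD$.
\end{proof}

\begin{remark}
Corollary \ref{cor_equiv} transfers results between the three settings. For instance, the duality theorem \cite[Theorem A]{NPr19} was proved there from a $\gamma$-element but not from property $(\gamma)$; it now holds under either hypothesis. Also, Nishikawa and Petrosyan \cite{NPe25} show that dual Dirac morphisms pass to finite wreath products. The same is therefore true of classical $\gamma$-elements.
\end{remark}

\section{Two Examples}\label{sec_examples}

The first example shows that the distinction between $x$ and $\gamma$ in Theorem \ref{thm_main} is necessary.

\begin{example}
Let $G=\Z^2$. Here $\gamma=1$, and $p^*$ identifies $R(G)$ with $K^0(\mathbb T^2)=\Z[y]/(y^2)$. The element $x=1+y$ restricts to $1$ on the trivial subgroup, which is the only compact subgroup. Like every element of $R(G)$, it factors through $C_0(\R^2)$. The construction in \cite[Theorem 2.10]{Nis19a} uses only such a factorization to obtain (ii.i) and (ii.ii). So $x$ is represented by a cycle with property $(\gamma)$.

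However, $x^2=1+2y\neq x$. Moreover, $x$ acts on $K_0^{\mathrm{top}}(G)=K_0(\mathbb T^2)$ by cap product, and this moves the fundamental class. So $x_*$ is not the identity, although the assembly map is bijective. Thus the uniqueness and idempotence statements of \cite[Section 3]{Nis19a}, and parts (ii) and (iii) of \cite[Theorem 5.4]{Nis19a}, should be read with the normalization $p^*(x)=1$. The split-injectivity statement there is unaffected.
\end{example}

The second example shows that (ii.i) cannot take the place of (ii.ii) in the splitting construction.

\begin{example}
Let $G=X=\Z$ and $c=\delta_0$. Choose pairwise disjoint intervals $I_n\subset\Z$ with $4^n$ points, $n\ge1$, and let $\zeta_n\in\ell^2(\Z)$ be their normalized characteristic functions. Let $U\colon\ell^2(\mathbb N)\to\ell^2(\Z)$ be the isometry taking the $n$-th basis vector to $\zeta_n$, and let $s$ be the unilateral shift. Put
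\[
v=1+U(s^*-1)U^*,\qquad H=\ell^2(\Z)\oplus\ell^2(\Z),\qquad T=\begin{pmatrix}0&v^*\\v&0\end{pmatrix}.
\]
Then $v$ is a co-isometry of index $1$. Since $\|g\zeta_n-\zeta_n\|^2\le2|g|4^{-n}$, the operator $gU-U$ is Hilbert--Schmidt. So $(H,T)$ is a cycle satisfying (i). We have $\|\delta_kU\|=2^{-n}$ for $k\in I_n$, and $\delta_kU=0$ for the remaining $k$. So (ii.i) holds.

On the other hand, $\sum_k\delta_kv\delta_k$ is a compact perturbation of the identity, and so it has index $0$. Hence (ii.ii) fails, contrary to \cite[Proposition 1.6]{Nis19b}. The morphism that \cite[Proposition 1.16]{Nis19b} attaches to this cycle takes values in $KK_*^{\Z}(C_0(\Z),\C)$. This group vanishes in odd degree, whereas $K_1^{\mathrm{top}}(\Z)=\Z$. So that morphism does not give a left inverse of the assembly map.
\end{example}

\end{document}
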